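\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Two Loops and a Sign Change: The Smectic $A$-$C$ Critical Point
in Stretched Aerogel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the critical exponents of the smectic $AC$ transition in a
uniaxial disordered environment to second order in $\epsilon=5-d$. The
exponents $\nu_\perp$, $\nu_z$, $\beta$ and $\alpha$ were known only to
first order. We show, to all orders in $\epsilon$, that the stability of
the fixed point is decided by the sign of the specific heat exponent
$\alpha$. The new term in $\alpha$ opposes the old one and nearly
cancels it in $d=3$. We also prove a bound on the elastic response that
does not use the expansion. It implies that the layer bend modulus,
which {\it vanishes} at the critical point near $d=5$, must {\it
diverge} there in $d=3$ if the transition obeys power-law scaling.
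\end{abstract}
\maketitle

\section{Introduction}

Quenched disorder makes the elastic moduli of a smectic depend on length
scale through universal power laws \cite{RT}. In a uniaxial environment,
such as stretched aerogel, it also produces glassy versions of the
smectic $A$ and $C$ phases \cite{JSRT,CT1}. The layer normal lies on
average along the special axis $\hat z$ in the first and tilts away from
it in the second.

Chen and Toner \cite{CT1,CT2} found that the transition between these
phases has upper critical dimension five and is governed by a new
zero-temperature fixed point. They obtained the correlation length, tilt
and specific heat exponents to first order in $\epsilon=5-d$. They also
found that the bend modulus and the variance of the random tilt field
scale at $T_{AC}$ as $K\sim q_\perp^{-\eta_K}$ and
$\Delta\sim q_\perp^{-\eta_t}$, with
\begin{equation}
\eta_K=\frac{32L-10}{225}\,\epsilon^2,\qquad
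\eta_t=\frac{36L-1}{675}\,\epsilon^2,\qquad L\equiv\ln\frac43 ,
\label{etas}
\end{equation}
to leading order. Thus $\eta_K<0$ near $d=5$. Whether this sign survives
in $d=3$ is posed as an open question in Ref.~\cite{CT2}.

Later work treated biaxial and isotropic environments, which give other
universality classes \cite{CT3,CT4}. Two-loop results exist for
isotropic theories with a $|\nabla u|^4$ interaction \cite{SSVZ,DDMT},
including disordered membranes \cite{DMT}, but those theories have no
compression term and no anisotropic scaling. To our knowledge the
uniaxial $AC$ exponents have never been taken past the order of
Refs.~\cite{CT1,CT2}. Here we supply the next order and settle the
question about $\eta_K$.

Let the correlation lengths diverge as
$\xi_{\perp,z}\propto|T-T_{AC}|^{-\nu_{\perp,z}}$, the tilt angle vanish
as $(T_{AC}-T)^\beta$, and the singular specific heat scale as
$|T-T_{AC}|^{-\alpha}$. Our main result is that, up to $O(\epsilon^3)$,
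\begin{align}
\nu_\perp&=\frac12+\frac{3\epsilon}{20}+\frac{219-305L}{4500}\,\epsilon^2 ,
&\nu_z&=1+\frac{3\epsilon}{10}+\frac{244-385L}{2250}\,\epsilon^2 ,
\label{nu}\\
\beta&=\frac12-\frac{\epsilon}{10}-\frac{1151+750L}{27000}\,\epsilon^2 ,
&\alpha&=-\frac{\epsilon}{10}+\frac{3540L-463}{13500}\,\epsilon^2 .
\label{ab}
\end{align}
The four new coefficients are $0.0292$, $0.0592$, $-0.0506$ and $0.0411$.

The fixed point has two perturbations that are marginal in $d=5$. A
change in the quartic coupling decays with length scale $R$ as
$R^{-\omega}$. The squared coupling between tilt and layer compression
decays as $R^{-\eta_3}$. Reference \cite{CT2} gives
$\eta_3=\epsilon/5+O(\epsilon^2)$. We find the {\it all-orders} relation
\begin{equation}
\eta_3=-\alpha/\nu_\perp ,
\label{exact}
\end{equation}
so the fixed point is stable against this coupling if $\alpha<0$ and
unstable if $\alpha>0$. Explicitly,
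\begin{equation}
\omega=\epsilon-\frac{199-690L}{675}\,\epsilon^2 ,\qquad
\eta_3=\frac{\epsilon}{5}-\frac{1770L-29}{3375}\,\epsilon^2 .
\label{corr}
\end{equation}
The variance of the random compression scales as $q_\perp^{-\eta_c}$. A
weak biaxial anisotropy, which leads to the class of Ref.~\cite{CT3},
grows as $R^{y_b}$. For these two exponents we obtain
\begin{equation}
\eta_c=2-\frac{\epsilon}{5}+\frac{1470L+116}{3375}\,\epsilon^2 ,\qquad
y_b=2-\frac{\epsilon}{15}-\frac{770L-89}{6750}\,\epsilon^2 .
\label{more}
\end{equation}

The new terms matter in three dimensions, where $\epsilon=2$. At first
order, $\nu_\perp$ is $0.80$ or $1.25$, according to whether one expands
$\nu_\perp$ or $1/\nu_\perp$. At second order these two estimates become
$0.92$ and $0.95$. The tilt exponent drops from $0.30$ to $0.10$, and
$\alpha$ rises from $-0.20$ to $-0.04$. The truncated series for
$\eta_3$ changes sign at $\epsilon\approx1.4$, and the one for $\alpha$
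at $\epsilon\approx2.4$. The stability found at one loop therefore
cannot be taken for granted in $d=3$.

Our last result holds directly in $d=3$. If the transition there is
continuous, with pure power-law scaling and a finite compression
modulus, then
\begin{equation}
3\eta_K>2\eta_t\ge0 .
\label{ineq}
\end{equation}
The bend modulus therefore diverges at $T_{AC}$, and the negative sign
of $\eta_K$ in (\ref{etas}) does {\it not} survive. This conclusion does
not depend on which fixed point controls the transition.

Two of these statements can be tested without precise exponents.
Critical light scattering at $q_z=0$ scales as
$q_\perp^{-4+2\eta_K-\eta_t}$ \cite{CT1}. By (\ref{ineq}) it must fall
off more slowly than $q_\perp^{-4}$, whereas (\ref{etas}) would make it
fall off faster. By (\ref{exact}), a specific heat with an asymptotic
power-law divergence would show that this fixed point does not control
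the transition.

We turn to the derivation. Let $u$ be the layer displacement,
$\vec N=\vec\nabla_\perp u$ the tilt, and $n=d-1=4-\epsilon$ the number
of transverse dimensions. The model of Ref.~\cite{CT1}, whose clean part
is due to Grinstein and Pelcovits \cite{GP}, is
\begin{equation}
H=\int d^dr\Big[\frac K2(\nabla_\perp^2u)^2+\frac B2(\partial_zu)^2
-\frac g2N^2\partial_zu+V(\vec N)+\vec h\cdot\vec\nabla u+V_p\Big],
\qquad V=\frac D2N^2+\frac w8N^4 .
\label{H}
\end{equation}
Here $D$ is linear in temperature and $V_p$ is a bounded random pinning
potential, periodic in $u$. The components of $\vec h$ are independent
Gaussian white noises, of variance $\Delta$ in the transverse directions
and $\Delta_c$ along $z$. To obtain $y_b$ we add
$\frac12D_{ij}N_iN_j$ to $V$, with $D_{ij}$ traceless and infinitesimal.

Near $d=5$ the temperature, $\Delta_c$ and $V_p$ are irrelevant at the
transition, and the fixed point lies at $g=0$ \cite{CT1}. We set all
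four to zero for now and choose units in which $K=B=1$. Iterating the
ground state equation and averaging over $\vec h$ gives the usual random
field rules \cite{PS}. In each diagram of the clean theory, the lines of
a spanning tree carry the response function $G$, and the other lines
carry the disorder correlator $C$.

In $n=4$ the objects $\vec\nabla_\perp$, $\vec N$ and $\partial_z$ have
dimensions $1$, $1$ and $2$. At $g=0$ every external leg carries a
factor of $\vec q_\perp$. Hence $B$ is not renormalized, and only $V$,
$K$ and $\Delta$ need counterterms. Those for $K$ and $\Delta$ start at
two loops and are known from (\ref{etas}).

What is missing is the two-loop renormalization of $V$. We get it by the
effective potential method \cite{Jackiw}, from the mean ground state
energy density at a fixed uniform tilt $\vec N$. Denote derivatives of
$V$ by $V_{ij}$, $V_{ijl}$, and so on. For transverse wavevectors
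$\vec k$ and $\vec p$ define
\begin{equation}
m_k=\hat k_i\hat k_jV_{ij},\qquad
\vec v_p=\frac{\partial m_p}{\partial\vec N}
=w[\vec N+2\hat p(\hat p\cdot\vec N)],\qquad
U_{kp}=\hat k_i\hat k_j\hat p_l\hat p_mV_{ijlm}.
\end{equation}
In the mixed $(\vec k,z)$ representation the propagators in this
background are
\begin{equation}
G(\vec k,z)=\frac{e^{-E|z|}}{2E},\qquad E^2=k^2(k^2+m_k),\qquad
C(\vec k,z)=-\Delta\,\frac{\partial G}{\partial m_k}.
\end{equation}

Write $\int_k=\int d^nk/(2\pi)^n$, and let $(2\pi)^nC_n$ be the area of
the unit sphere. Until we return to thermal averages,
$\langle\cdots\rangle$ denotes an average over the directions $\hat k$
and $\hat p$ in $n$ dimensions. In dimensional regularization the
one-loop energy is
\begin{equation}
{\cal E}_1=-\frac\Delta2\int_kk^2G(\vec k,0)
=-\frac\kappa\epsilon\langle m_k^{2-\epsilon/2}\rangle,\qquad
\kappa=\Delta C_nF(\epsilon),\qquad
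F(\epsilon)=\frac{\epsilon\,\Gamma(\frac{5-\epsilon}2)\,
\Gamma(\frac\epsilon2-2)}{8\sqrt\pi},
\label{E1}
\end{equation}
with $F(0)=3/32$. We cancel its pole by adding $R_1/\epsilon$ to $V$,
where $R_1=\kappa\langle m_k^2\rangle$. We keep the full $n$ dependence
of the angular average in $R_1$. This differs from minimal subtraction
by a finite redefinition of the couplings, which leaves the exponents
unchanged.

There are three contributions at two loops. Two of them are built from
the tadpole
\begin{equation}
X_{ij}=\int_kk_ik_jC(\vec k,0)=2\frac{\partial{\cal E}_1}{\partial V_{ij}}
=-\frac{\kappa}{\epsilon}(4-\epsilon)
\langle\hat k_i\hat k_jm_k^{1-\epsilon/2}\rangle .
\label{X}
\end{equation}
They are the figure-eight diagram and the counterterm insertion:
\begin{align}
{\cal E}_8&=\frac18V_{ijlm}X_{ij}X_{lm}
=\frac{\kappa^2}{8\epsilon^2}(4-\epsilon)^2
\langle U_{kp}(m_km_p)^{1-\epsilon/2}\rangle ,\label{E8}\\
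{\cal E}_{ct}&=\frac{X_{ij}}{2\epsilon}
\frac{\partial^2R_1}{\partial N_i\partial N_j}
=-\frac{\kappa^2}{\epsilon^2}(4-\epsilon)
\big\langle m_k^{1-\epsilon/2}
[(\hat k\cdot\vec v_p)^2+m_pU_{kp}]\big\rangle .\label{Ect}
\end{align}
The third is the sunset diagram. Its three momenta sum to zero, so
$\vec k_2\cdot\vec k_3=k_1^2-\frac12\sum_ak_a^2$. Its vertex then reduces
to $V_{ijl}k_{1i}k_{2j}k_{3l}=w\vec N\cdot\vec A$, with
$\vec A=\sum_ak_a^2\vec k_a$, and
\begin{equation}
{\cal E}_s=-\frac{w^2}4\int_{k_1}\int_{k_2}(\vec N\cdot\vec A)^2
\int dz\,C(\vec k_1,z)\,C(\vec k_2,z)\,G(\vec k_3,z).
\label{Es}
\end{equation}

A loop made of a $C$ and a $G$ line diverges logarithmically, while a
loop made of the two $C$ lines converges. We therefore cut out of
(\ref{Es}) the two equivalent ``soft'' regions $k_1<\delta k_2$ and
$k_2<\delta k_1$, and let $\delta\to0$ at the end.

In the first region put $\vec k=\vec k_1$ and $\vec p=\vec k_2$. Then
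$w\vec N\cdot\vec A\simeq-p^2\,\vec k\cdot\vec v_p$, the soft line can be
taken at $z=0$, and $\int dz\,CG\simeq3\Delta/(16p^8)$ for the other two
lines. The corrections are smaller by powers of $k/p$ or $m_p/p^2$, and
their pole terms vanish with $\delta$. The integral over $p>k/\delta$
gives $2\Delta C_nF(0)(\delta/k)^\epsilon/\epsilon$. The remaining
integral is (\ref{X}), with $\epsilon$ replaced by $2\epsilon$ in its
radial part. Since $F(0)F(2\epsilon)=F(\epsilon)^2+O(\epsilon^2)$, the
two soft regions together give the poles
\begin{equation}
{\cal E}_{\rm soft}=\frac{\kappa^2}{\epsilon^2}(2-\epsilon)\,\delta^\epsilon
\langle m_k^{1-\epsilon}(\hat k\cdot\vec v_p)^2\rangle .
\label{Esoft}
\end{equation}

The remaining ``hard'' region has no subdivergence. Its only pole is
$R_{\rm hard}/(2\epsilon)$, where $R_{\rm hard}$ is the coefficient of
the overall logarithmic divergence in $n=4$. That divergence comes from
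the term of first order in the $m$'s. Relabel the lines so that line 1
carries the factor of $m$, and let $G^{(j)}=(-\partial_m)^jG$ at $m=0$.
Then
\begin{equation}
R_{\rm hard}=\frac{(w\Delta C_4)^2}{4}
\big\{(\vec N\cdot\vec A)^2m_{k_1}\Phi\big\},\qquad
\Phi=\int dz\,\big[2G_1^{(2)}G_2^{(1)}G_3^{(0)}
+G_1^{(1)}G_2^{(1)}G_3^{(1)}\big].
\label{Rhard}
\end{equation}
The braces denote an integral over the shape of the momentum triangle
and an average over its orientation. They are normalized so that
$\int_{k_1}\int_{k_2}(\cdots)=C_4^2\int d\ell\,\{\cdots\}$, where $\ell$
is the logarithm of the overall scale.

Let $\vec A_\perp$ be the part of $\vec A$ orthogonal to $\vec k_1$. Since
$m_k=D+\hat k_iD_{ij}\hat k_j+\frac w2N^2+w(\vec N\cdot\hat k)^2$, the
orientation average is
\begin{equation}
(\vec N\cdot\vec A)^2m_{k_1}\to\frac{A^2}4DN^2
+\Big(\frac{A^2}4-\frac{A_\perp^2}{12}\Big)wN^4
+\frac{3A^2-4A_\perp^2}{36}D_{ij}N_iN_j .
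\label{orient}
\end{equation}
Only two integrals are therefore needed. They are evaluated in the
Appendix:
\begin{equation}
I=\{A^2\Phi\}=\frac{27Y+13-45L}{128},\qquad
I_\perp=\{A_\perp^2\Phi\}=\frac{18Y+31-54L}{512},\qquad Y\equiv-2\ln\delta .
\label{II}
\end{equation}

We now add (\ref{E8}), (\ref{Ect}), (\ref{Esoft}) and the hard pole. All
terms $\epsilon^{-1}\ln m$ cancel, as renormalizability requires. The
remaining poles are
\begin{equation}
-\frac{R_1'R_1}{2\epsilon^2}+\frac{R_2}{2\epsilon},\qquad
R_2=R_{\rm hard}-2\kappa^2Y\langle m_k(\hat k\cdot\vec v_p)^2\rangle .
\label{poles}
\end{equation}
Here
$R_1'R_1=4\kappa^2\langle m_k[(\hat k\cdot\vec v_p)^2+m_pU_{kp}]\rangle$
is the first variation of $R_1$ under $V\to V+R_1$. In $n=4$,
\begin{equation}
\langle m_k(\hat k\cdot\vec v_p)^2\rangle
=w^2\Big[\frac34DN^2+\frac{17}{24}wN^4+\frac7{36}D_{ij}N_iN_j\Big].
\end{equation}
Comparison with (\ref{Rhard})--(\ref{II}) shows that $Y$ cancels from
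all three terms of $R_2$. So $R_2$ is $R_{\rm hard}$ with $Y$ set to
zero.

The bare potential is thus
$V+R_1/\epsilon+R_1'R_1/(2\epsilon^2)-R_2/(2\epsilon)$. At the
renormalization scale $e^{-\ell}$ the factor $\kappa$ becomes
$\kappa e^{\epsilon\ell}$. Requiring the bare potential to be
independent of $\ell$ gives $dV/d\ell=-R_1+R_2$.

With $K$ and $B$ restored, the dimensionless coupling is
$f=F(\epsilon)C_nw\Delta B^{-1/2}K^{-5/2}e^{\epsilon\ell}$. To leading
order this is $3/32$ times the coupling $g_4$ of Ref.~\cite{CT1}. In the
units used above, and dropping a constant,
\begin{equation}
R_1=f\Big[\Big(1+\frac2n\Big)DN^2
+\Big(1+\frac4n+\frac{12}{n(n+2)}\Big)\frac{wN^4}4
+\frac{4D_{ij}N_iN_j}{n(n+2)}\Big].
\end{equation}
Using $(w\Delta C_4)^2=\frac{1024}{9}f^2$ in $R_2$, we obtain the
two-loop flow, without rescaling of lengths or fields:
\begin{align}
\frac{d\ln w}{d\ell}&=-\Big(5+\frac{11\epsilon}{12}\Big)f
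+\frac{125-486L}{27}f^2,\label{fw}\\
\frac{d\ln D}{d\ell}&=-\Big(3+\frac{\epsilon}{4}\Big)f
+\frac{13-45L}{9}f^2,\label{fD}\\
\frac{d\ln|D_{ij}|}{d\ell}&=-\Big(\frac13+\frac{5\epsilon}{36}\Big)f
+\frac{8-81L}{81}f^2,\label{fb}\\
\frac{d\ln K}{d\ell}&=\frac{32L-10}{9}f^2,\qquad
\frac{d\ln\Delta}{d\ell}=\frac{36L-1}{27}f^2.\label{fK}
\end{align}
The last line is equivalent to (\ref{etas}). We rederive it in the
Appendix for completeness.

These equations combine into
\begin{equation}
\frac{df}{d\ell}=\epsilon f-\Big(5+\frac{11\epsilon}{12}\Big)f^2
+\frac{199-690L}{27}f^3,\qquad
f^*=\frac\epsilon5+\frac{301-2760L}{13500}\,\epsilon^2 .
\end{equation}
The slope at the fixed point $f^*$ is $-\omega$. The ratios $D/K$ and
$D_{ij}/K$ are squared wavevectors, so
\begin{equation}
\frac1{\nu_\perp}=2-\eta_K+\frac{d\ln D}{d\ell}\Big|_{f^*}
=2-\frac{3\epsilon}5+\frac{610L-33}{2250}\,\epsilon^2 ,
\label{invnu}
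\end{equation}
and $y_b$ follows in the same way from (\ref{fb}). Equations (\ref{nu})
and (\ref{ab}) now follow from the scaling relations of Ref.~\cite{CT1}:
\begin{equation}
\frac{\nu_z}{\nu_\perp}=\zeta=2-\frac{\eta_K}2,\qquad
\alpha=2-\nu_\perp\Big(n+\frac{\eta_K}2-\eta_t\Big),\qquad
\beta=\frac{\nu_\perp}4(2n-4+3\eta_K-2\eta_t).
\label{scaling}
\end{equation}

The method can be checked on the clean isotropic theory with propagator
$1/[k^2(k^2+m_k)]$. All the steps above apply to it, with
$\kappa\to C_n/4$ and $\Delta^2\Phi\to1/(k_1^6k_2^4k_3^4)$, and with no
two-loop renormalization of $K$. The formulas of the Appendix then give
$I=3Y/2$ and $I_\perp=Y/4+5/24$. These lead to
$1/\nu=2-3\epsilon/5+11\epsilon^2/150$ and
$\omega=\epsilon+\epsilon^2/45$. The published minimal subtraction
functions \cite{DDMT}, for one field component and in our normalization,
are $df/d\ell=\epsilon f-5f^2-\frac59f^3$ and $1/\nu=2-3f+\frac32f^2$.
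They give the same two exponents.

Next we restore $g$ and derive (\ref{exact}). The mechanism is the one
known for compressible magnets \cite{Sak}. A counterterm of first order
in $g$ must be odd under $u\to-u$ and under $z\to-z$. Apart from total
derivatives, the only such local term of dimension at most four is
$N^2\partial_zu$. Its coefficient can be read off in a background with
uniform $\partial_zu$. Such a background affects the fluctuations only
through the shift $D\to D-g\,\partial_zu$. Hence
$d\ln g/d\ell=d\ln D/d\ell$, to first order in $g$ and to all orders in
$f$.

The dimensionless form of $g^2$ is
$g_3\propto g^2\Delta B^{-3/2}K^{-5/2}e^{\epsilon\ell}$. By
(\ref{invnu}) and (\ref{scaling}),
\begin{equation}
-\eta_3=\frac{d\ln g_3}{d\ell}
=\epsilon+2\Big(\frac1{\nu_\perp}-2+\eta_K\Big)+\eta_t-\frac52\eta_K
=\frac{\alpha}{\nu_\perp}.
\end{equation}

The same coupling fixes $\eta_c$. The stress along $z$ contains
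$-gN^2/2$, so the frozen fluctuations of $N^2$ act as a random
compression. Energies scale as $R^\theta$ with $\theta=2+\eta_t-\eta_K$,
so $N^2$ has dimension $n+\zeta-\theta-1/\nu_\perp$. Its disorder
correlator therefore scales as
$q_\perp^{\,n+\zeta-2\theta-2/\nu_\perp}$. This gives
$\eta_c=\theta-\eta_3$, a relation implicit in Ref.~\cite{CT2}, and with
it the series in (\ref{more}).

Finally we prove the bound behind (\ref{ineq}). This part uses no
perturbation theory and keeps every term of (\ref{H}). Take a periodic
cube of volume ${\cal V}$ in $d=3$, and keep only the Fourier modes of
$u$ and $\vec h$ with $0<|\vec q|\le\Lambda$. Assume that $K,B,T>0$, that
the stability condition $wB>g^2$ holds, and that $V_p$ is independent of
$\vec h$. Angular brackets now denote thermal averages and an overbar the
disorder average. With Fourier amplitudes normalized by
${\cal V}^{-1/2}$, define the exact correlator and response
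\begin{equation}
C(\vec q)=\overline{|\langle u_{\vec q}\rangle|^2},\qquad
G(\vec q)=T^{-1}\,
\overline{\langle|u_{\vec q}-\langle u_{\vec q}\rangle|^2\rangle}.
\end{equation}
We claim that, with $\Delta$ the bare variance,
\begin{equation}
C(\vec q)\ge\Delta q_\perp^2G(\vec q)^2,\qquad
\frac1{\cal V}\sum_{\vec q}q_\perp^2C(\vec q)\le M ,
\label{bound}
\end{equation}
where $M$ stays bounded as ${\cal V}\to\infty$.

The first inequality is that of Schwartz and Soffer \cite{SS}, applied
to the random force $J=\vec\nabla_\perp\cdot\vec h_\perp$. Its modes have
variance $\Delta q_\perp^2$. Gaussian integration by parts gives
$\overline{\langle u_{\vec q}\rangle J_{\vec q}^*}
=\Delta q_\perp^2G(\vec q)$,
and the Cauchy--Schwarz inequality then gives the claim.

For the second, write $H=H_0+W$ with
$H_0=c\int[(\nabla_\perp^2u)^2+(\partial_zu)^2]$. Choose $c>0$ so small
that $2c<K$ and $w(B-2c)>g^2$. The terms of $W$ in $(\partial_zu)^2$,
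$N^2\partial_zu$ and $N^4$ then form a positive definite quadratic form
in $\partial_zu$ and $N^2$. Completing squares gives
\begin{equation}
W\ge\int d^3r\,[N^2-c_1(1+|\vec h|^2)]
\label{coercive}
\end{equation}
for some constant $c_1$.

The mean of $W$ under the weight $e^{-(H_0+sW)/T}$ decreases with $s$,
because its derivative is minus a variance divided by $T$. Hence
$\langle W\rangle\le\langle W\rangle_0$, where the right side is the
Gaussian average with $H_0$. In that average $\nabla_\perp^2u$,
$\partial_zu$ and $\vec N$ have variances that are bounded as
${\cal V}\to\infty$. For $\vec N$ this holds because
${\cal V}^{-1}\sum_{\vec q}q_\perp^2/(q_\perp^4+q_z^2)$ is bounded. The
term linear in $\vec h$ averages to zero, so
$\langle W\rangle_0\le c_2{\cal V}$. The cutoff makes
$\overline{|\vec h|^2}$ finite. Thus (\ref{coercive}) bounds
${\cal V}^{-1}\int\overline{\langle N^2\rangle}$, which is at least the
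sum in (\ref{bound}). This proves the claim.

Together, the two inequalities bound
${\cal V}^{-1}\sum_{\vec q}q_\perp^4G(\vec q)^2$. On the other hand, for
any constants $K_*,B_*>0$,
\begin{equation}
\int d^2q_\perp\,dq_z\,\frac{q_\perp^4}{(K_*q_\perp^4+B_*q_z^2)^2}
=\frac{\pi}{2K_*^{3/2}B_*^{1/2}}\int\frac{d^2q_\perp}{q_\perp^2}
\end{equation}
diverges at small $q_\perp$. So at no temperature can
$G(\vec q)\ge1/(K_*q_\perp^4+B_*q_z^2)$ hold in a fixed neighborhood of
$\vec q=0$ in arbitrarily large samples. A critical point with bounded
moduli is impossible in $d=3$.

Now assume scaling, so that $G\sim q_\perp^{\eta_K-4}$ and
$C\sim q_\perp^{2\eta_K-\eta_t-6}$ in the region
$|q_z|\lesssim q_\perp^\zeta$. The first inequality in (\ref{bound})
gives $\eta_t\ge0$. The second requires
$\int d^2q_\perp\,q_\perp^{\zeta+2\eta_K-\eta_t-4}$ to converge at the
origin. With $\zeta=2-\eta_K/2$ this is (\ref{ineq}). If instead $B$
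vanishes as $q_\perp^{\eta_B}$, then $\zeta=2-(\eta_K+\eta_B)/2$, and the
bound strengthens to $3\eta_K>2\eta_t+\eta_B$. Bounded orientational
fluctuations were used to constrain the exponents of the smectic glass
phase in Ref.~\cite{RT}. Here the second inequality amounts to $\beta>0$
in (\ref{scaling}), and the first turns it into a statement about
$\eta_K$ alone.

In summary, the exponents of the uniaxial disordered $AC$ transition are
now known through order $\epsilon^2$, the stability of its fixed point
is tied to the sign of $\alpha$, and $\eta_K$ must be positive in
$d=3$. The series and the relation (\ref{exact}) are results of the
perturbative renormalization group. They do not include the
nonperturbative effects that can alter random field fixed points far
below the upper critical dimension \cite{TT}. The sign change of
$\eta_K$ is itself a reason to treat the values at $\epsilon=2$ as
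rough. Second order does not decide the sign of $\alpha$ in $d=3$, and
we have not determined what replaces the fixed point if $\alpha>0$.

\appendix
\section{Two-loop integrals}

Put $S=\sum_ak_a^2$, $x_a=k_a^2/S$ and $\lambda=1-2\sum_ax_a^2$. In four
dimensions the angle $\vartheta$ between $\vec k_1$ and $\vec k_2$ has
weight $(2/\pi)\sin^2\vartheta$, with
$\sin^2\vartheta=\lambda/(4x_1x_2)$. Since $dS/S=2\,d\ell$, the shape
integral in (\ref{Rhard}) is
\begin{equation}
\{\cdots\}=\frac1{4\pi}\int_{\lambda>0}dx_1\,dx_2\,\sqrt\lambda\;(\cdots),
\end{equation}
evaluated at $S=1$. The cut on line 1 becomes $x_1>\delta^2/2$. The
integrands are integrable at $x_2=0$ and at $x_3=0$, so no other cut is
needed.

Write $x=x_1$, $\sigma=x_2x_3$, $a=1-x$ and $b=|1-2x|$. Then
$\lambda=4\sigma-b^2$. Squaring $\vec A$ gives $A^2=9x\sigma-\lambda$.
Also $\vec A_\perp$ is $x_2-x_3$ times the part of $\vec k_2$ orthogonal
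to $\vec k_1$. Hence
\begin{equation}
A^2=(9x-4)\sigma+b^2,\qquad
A_\perp^2=\frac{(a^2-4\sigma)(4\sigma-b^2)}{4x}.
\end{equation}
For a line with $k^2=y$, and $z>0$,
\begin{equation}
G^{(0)}=\frac{e^{-yz}}{2y},\qquad
G^{(1)}=\frac{1+yz}{4y^2}\,e^{-yz},\qquad
G^{(2)}=\frac{3+3yz+y^2z^2}{8y^3}\,e^{-yz}.
\end{equation}
The $z$ integral in (\ref{Rhard}) therefore gives
\begin{equation}
16\Phi=\frac{3+3x+2x^2+x_2(3+6x+6x^2)}{x^3x_2^2x_3}
+\frac{1+xa+\sigma+3x\sigma}{x^2\sigma^2}.
\end{equation}
After symmetrizing in $x_2$ and $x_3$, this becomes
\begin{equation}
16\Phi=\frac{P+\sigma Q}{x^3\sigma^2},\qquad
P=\frac32+x+\frac{x^2}2-2x^3,\qquad Q=3+7x+9x^2 .
\end{equation}

At fixed $x\in(0,2/3)$ set $x_{2,3}=a/2\pm s$, so that
$\lambda=a^2-b^2-4s^2$ and $\sigma=a^2/4-s^2$. The semicircle integrals
$\rho_j=(4\pi)^{-1}\int ds\sqrt\lambda\,\sigma^{-j}$ are
\begin{equation}
\rho_{-1}=\frac{(a^2-b^2)(3a^2+b^2)}{256},\quad
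\rho_0=\frac{a^2-b^2}{16},\quad
\rho_1=\frac{a-b}{2a},\quad
\rho_2=\frac{a^2-b^2}{a^3b}.
\end{equation}
They reduce the two integrals to
\begin{align}
16I&=\int_{\delta^2/2}^{2/3}\frac{dx}{x^3}
\Big(P\,[(9x-4)\rho_1+b^2\rho_2]+Q\,[(9x-4)\rho_0+b^2\rho_1]\Big),\\
64I_\perp&=\int_{\delta^2/2}^{2/3}\frac{dx}{x^4}\,(a-b)^3
\Big(\frac Pa+\frac{Q\,(a+3b)}{16}\Big).
\end{align}
The clean isotropic theory used as a check corresponds to $P=16$, $Q=0$.

The integrands are rational on each side of $x=1/2$. We list their
partial fractions, each followed by its integral over that side. For
$16I$,
\begin{align}
x<\tfrac12:\quad&\frac{27}{8x}+\frac1{a^3}+\frac1{a^2}-\frac{13}{2a}
+\frac{69-63x-243x^2}{16}\nonumber\\
&\longrightarrow\ \frac{27}8Y+\frac{113}{32}-\frac{13}2\ln2,\\
x>\tfrac12:\quad&-\frac3{x^3}+\frac3{2x^2}+\frac7{8x}-\frac1{a^3}
-\frac1{a^2}+\frac{13}{2a}+\frac{117+513x-243x^2}{16}\nonumber\\
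&\longrightarrow\ -\frac{61}{32}+\frac78L+\frac{13}2\ln\frac32 .
\end{align}
For $64I_\perp$,
\begin{align}
x<\tfrac12:\quad&\frac9{4x}+\frac1a+\frac{31+19x-63x^2}{16}\nonumber\\
&\longrightarrow\ \frac94Y+\frac{61}{64}+\ln2,\\
x>\tfrac12:\quad&\frac9{x^4}-\frac{20}{x^3}+\frac1{x^2}-\frac{31}{4x}
-\frac1a+\frac{351+1107x-1215x^2}{16}\nonumber\\
&\longrightarrow\ \frac{187}{64}-\frac{31}4L-\ln\frac32 .
\end{align}
Adding each pair, with $\ln2-\ln\frac32=L$, gives (\ref{II}).

The renormalization of $K$ and $\Delta$ is simplest in real space. Let
$\vec r$ be the transverse separation, and now put $s=r^2/(4|z|)$,
$t=1-e^{-s}$ and $\tau=se^{-s}$. Let ${\cal G}_{ij}$ and ${\cal C}_{ij}$
be the Fourier transforms of $k_ik_jG$ and $k_ik_jC$ at $m=0$. They
follow from the heat kernel by integration over $z$. Their eigenvalues
along and across $\vec r$ are
\begin{equation}
({\cal G}_\parallel,{\cal G}_\perp)
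=\frac{(2s\tau-3t+3\tau,\ t-\tau)}{4\pi^2r^4},\qquad
({\cal C}_\parallel,{\cal C}_\perp)
=\frac{\Delta\,(2\tau-t,\ t)}{32\pi^2r^2}.
\end{equation}

The two-loop correction to the inverse response is $-\frac12q_iq_j$
times the Fourier transform of
\begin{equation}
{\cal T}=w^2\big[{\cal G}\,{\rm tr}\,{\cal C}^2
+2{\cal C}\,{\rm tr}({\cal CG})+6{\cal C}^2{\cal G}\big].
\end{equation}
Its $q_\perp^4$ term gives
$\delta K=\frac1{32}\int r^2({\cal T}_\parallel+{\cal T}_\perp)$.
Likewise
$\delta\Delta=\frac{w^2}{24}\int
[3\,{\rm tr}\,{\cal C}\,{\rm tr}\,{\cal C}^2+6\,{\rm tr}\,{\cal C}^3]$.
The measure is $d^4r\,dz=\pi^2r^6\,d\ell\,ds/s^2$, so
\begin{align}
\frac{d\ln K}{d\ell}&=\frac{f^2}{18}\int_0^\infty\frac{ds}{s^2}
\big[s\tau(20t^2-64t\tau+72\tau^2)
-20t^3+124t^2\tau-208t\tau^2+104\tau^3\big],\\
\frac{d\ln\Delta}{d\ell}&=\frac{f^2}{3}\int_0^\infty\frac{ds}{s^2}
\big[t^3+t^2\tau-2t\tau^2+2\tau^3\big].
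\end{align}
The integrals required are
\begin{equation}
\int_0^\infty\frac{ds}{s^2}\,(t^3,\ t^2\tau,\ t\tau^2,\ \tau^3)
=\Big(3L,\ L,\ \frac16,\ \frac19\Big),\qquad
\int_0^\infty\frac{ds}{s}\,(t^2\tau,\ t\tau^2,\ \tau^3)
=\Big(\frac13,\ \frac5{36},\ \frac2{27}\Big).
\end{equation}
They give (\ref{fK}), and at $f=\epsilon/5$ they reproduce the values
(\ref{etas}) of Ref.~\cite{CT1}.

\end{document}
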